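\documentclass[11pt,leqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}

\newcommand{\xR}{\mathbf{R}}
\newcommand{\xN}{\mathbf{N}}
\newcommand{\mez}{\frac12}
\newcommand{\tdm}{\frac32}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\RE}{Re}
\numberwithin{equation}{section}

\title[Hadamard well-posedness of gravity water waves]
{A short proof of Hadamard well-posedness for the gravity water waves system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

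\begin{abstract}
We give a short proof of a theorem of Q.~H.~Nguyen: the gravity water waves
constructed by Alazard, Burq and Zuily, in any dimension, over an arbitrary
bottom and with a free surface in $H^{s+\mez}(\xR^d)$, $s>1+\frac d2$, depend
continuously on their initial data in the strong topology. After two
differentiations, the lower order terms of the system are given by linear or
bilinear maps which send smooth functions to a better space. For this reason
alone, their high frequencies are controlled by those of the solution, and one
energy estimate finishes the proof. No tame estimate, regularization of the
data or frequency-localized elliptic estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the dependence of rough gravity water waves on their
initial data. Local solvability in Sobolev spaces goes back to
Nalimov~\cite{Nalimov} for small data, and to Wu~\cite{Wu1,Wu2} and
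Lannes~\cite{LannesJAMS} for large data. Alazard, Burq and Zuily~\cite{ABZ}
obtained existence and uniqueness over an arbitrary bottom when the surface
belongs to $H^{s+\mez}(\xR^d)$ and the trace of the velocity to $H^s(\xR^d)$,
with $s>1+\frac d2$. They also showed that the solution map is Lipschitz in a
weaker norm. Its continuity in the strong norm, the remaining requirement of
Hadamard, was proved by Nguyen~\cite{Nguyen}, who carried a frequency cut-off
through each step of the analysis of~\cite{ABZ}.

The other known route to continuity is to regularize the data, following
Bona and Smith~\cite{BS}. Combined with frequency envelopes, it was used by
Hunter, Ifrim and Tataru~\cite{HIT} for two-dimensional waves in deep water,
and by Ifrim, Pineau, Tataru and Taylor~\cite{IPTT} for droplets. Alazard,
Burq, Ifrim, Tataru and Zuily~\cite{ABITZ} turned it into an abstract theorem:
continuity follows from a weak Lipschitz bound together with a tame estimate,
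that is, a bound which is linear in a higher Sobolev norm. See~\cite{IPT} for
a recent application to small waves in deep water. In the present setting one
would first have to prove such a tame estimate, since the bounds
of~\cite{ABZ,ABZ4} are nonlinear in the highest Sobolev norm. One would also
have to parametrize the admissible data, which do not form a vector space.

Our purpose is to prove Nguyen's theorem, in its full generality, by an
argument which avoids all these tasks.

\subsection{The fluid domain}
As in~\cite{ABZ}, the fluid lies in a fixed connected open set
$\mathcal O\subset\xR^d\times\xR$ and occupies at time $t$ the connected
region $\Omega(t)=\{(x,y)\in\mathcal O: y<\eta(t,x)\}$. The free surface
$\Sigma=\{y=\eta\}$ stays away from the bottom
$\Gamma=\partial\Omega\setminus\Sigma$: for some $h>0$,
\begin{equation}\label{strip}
\Omega_h(t):=\{(x,y):\eta(t,x)-h<y<\eta(t,x)\}\subset\Omega(t).
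\end{equation}
The bottom may be arbitrarily rough, or empty.

\subsection{The equations}
We write $\nabla=\nabla_x$. The velocity is $\nabla_{x,y}\phi$, where $\phi$
is the variational solution of
\begin{equation}\label{var}
\Delta_{x,y}\phi=0\ \text{ in }\Omega,\qquad \phi|_\Sigma=\psi,\qquad
\partial_n\phi|_\Gamma=0 .
\end{equation}
With the Dirichlet--Neumann operator
$G(\eta)\psi=(\partial_y\phi-\nabla\eta\cdot\nabla\phi)|_\Sigma$ and the
gravity constant $g>0$, the motion is governed by the Zakharov/Craig--Sulem
system
\begin{equation}\label{ww}
\partial_t\eta=G(\eta)\psi,\qquad
\partial_t\psi=-g\eta-\mez|\nabla\psi|^2
+\mez\frac{(\nabla\eta\cdot\nabla\psi+G(\eta)\psi)^2}{1+|\nabla\eta|^2}.
\end{equation}
The trace of the velocity on $\Sigma$ is $\bv=(V,B)$, where
\begin{equation}\label{BV}
B=\frac{\nabla\eta\cdot\nabla\psi+G(\eta)\psi}{1+|\nabla\eta|^2},\qquad
V=\nabla\psi-B\nabla\eta .
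\end{equation}
The Taylor coefficient is $a=-\partial_yP|_\Sigma$, where $P$ is the pressure.
At each time it is determined by $(\eta,\psi)$, see~\cite[\S1.5]{ABZ}.

\subsection{Main result}
\begin{nota}
We set $U=(\eta,\psi,V,B)$ and
$Z^s=H^{s+\mez}\times H^{s+\mez}\times H^s\times H^s$, all Sobolev spaces
being taken over $\xR^d$.
\end{nota}
The assumptions on the initial data are the following.
\begin{enumerate}
\item[(H1)] $U(0)\in Z^s$.
\item[(H2)] Condition \eqref{strip} holds at $t=0$ for some $h>0$.
\item[(H3)] $a(0,\cdot)\ge c$ for some $c>0$.
\end{enumerate}
We start from the Cauchy theory of~\cite{ABZ}.

\begin{theo}[{\cite[Theorem 1.2, Proposition 4.1, Theorem 5.1]{ABZ}}]
\label{cauchy}
Let $d\ge1$ and $s>1+\frac d2$. For data satisfying {\rm(H1)--(H3)},
system \eqref{ww} has a unique solution with $U\in C^0([0,T],Z^s)$. On $[0,T]$
it satisfies $a\ge c/2$ and \eqref{strip} with $h/2$. The time $T>0$ and the
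bound on $\|U\|_{C^0([0,T],Z^s)}$ are uniform when $h,c$ are fixed and $U(0)$
stays in a bounded subset of $Z^s$. Two such solutions satisfy, with a
uniform constant,
\begin{equation}\label{lip}
\|U-U'\|_{C^0([0,T],Z^{s-1})}\le C\|U(0)-U'(0)\|_{Z^{s-1}} .
\end{equation}
\end{theo}

The result to be proved is the main theorem of~\cite{Nguyen}.

\begin{theo}\label{main}
Let $d\ge1$ and $s>1+\frac d2$. Let $(\eta_n^0,\psi_n^0)$, $n\ge0$, satisfy
{\rm(H1)--(H3)} uniformly in $n$, and assume that
\[
(\eta_n^0,\psi_n^0,V_n^0,B_n^0)\longrightarrow
(\eta_0^0,\psi_0^0,V_0^0,B_0^0)\quad\text{in }Z^s .
\]
Then there is $T>0$, independent of $n$, such that \eqref{ww} with data
$(\eta_n^0,\psi_n^0)$ has a unique solution $U_n\in C^0([0,T],Z^s)$, and
$U_n\to U_0$ in $C^0([0,T],Z^s)$.
\end{theo}

\subsection{On the proof}
By \eqref{lip}, it is enough to show that the high-frequency tails of the
$U_n$ are small uniformly in $n$. This reduction comes from~\cite{ABZ1} and is
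also the starting point of~\cite{Nguyen}. The difficulty is to bound the tails
of the source terms \emph{linearly} by those of the solution. For the unknowns
$(\nabla\eta,V,B)$ of~\cite{ABZ,Nguyen}, the remainder in the
paralinearization of $G(\eta)$ and the contribution of the bottom have to be
measured in $H^{s-\mez}$. This is all the regularity that the surface allows,
so their tails depend on the tail of $\eta$ through an elliptic problem, which
is analyzed anew in~\cite[\S\S3.1--3.2]{Nguyen}.

We differentiate once more, so that the corresponding terms are measured in
$H^{s-\tdm}$. The proof then rests on three observations.
\begin{enumerate}
\item A bounded multilinear map which sends smooth functions to a better space
automatically satisfies a linear bound on tails (Lemma~\ref{soft}).
\item In $H^{s-\tdm}$ the bottom term has no tail, and (1) applies to the
Dirichlet--Neumann remainder with $\eta$ frozen. The high frequencies of
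$\eta$ enter only through explicit products and one commutator, to which (1)
applies too. All this is read off from one identity, the symmetry of
$\nabla_{x,y}^3\phi$ (Proposition~\ref{key}).
\item The same identity recovers the velocity from the new unknowns by linear
algebra, without a parametrix (Lemma~\ref{back}).
\end{enumerate}

Several ingredients are classical. Differentiating a quasilinear equation in
order to prove continuous dependence is in the spirit of Kato~\cite{Kato}; see
also~\cite[Chapter 4]{BCD}. Our tail seminorm is a frequency analogue of the
Hausdorff measure of noncompactness. The unknown $W$ below is Alinhac's good
unknown~\cite{Alinhac} of order two, in the form used by
Lannes~\cite{LannesBook}. The symmetrizer, and the idea of isolating the
bottom by comparison with a variational solution, are taken from~\cite{ABZ}.
The results of~\cite{ABZ} that we quote all belong to the existence and
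uniqueness theory, and are all used in~\cite{Nguyen} as well. No result
of~\cite{Nguyen} is used.

\section{Tools from paradifferential calculus}

\begin{defi}
1. Fix an even function $\kappa\in C_0^\infty(\xR^d,[0,1])$, equal to $1$ for
$|\xi|\le1.1$ and to $0$ for $|\xi|\ge1.9$. Set $S_k=\kappa(2^{-k}D_x)$,
$Q_k=1-S_k$, $\Delta_0=S_0$, and $\Delta_k=S_k-S_{k-1}$ for $k\ge1$.

2. For $m\in\xR$ and $\nu\in[0,1]$, the class $\Gamma^m_\nu$ consists of the
symbols $p(x,\xi)$, smooth in $\xi\ne0$, such that
$\|\partial_\xi^\alpha p(\cdot,\xi)\|_{W^{\nu,\infty}}
\le C_\alpha(1+|\xi|)^{m-|\alpha|}$ for $|\xi|\ge\mez$ and all $\alpha$. We
put
\[
T_pu=\sum_{k\ge0}(S_{k-3}p)(x,D_x)\,\chi(D_x)\Delta_ku,
\]
where $\chi$ is smooth, vanishes for $|\xi|\le\frac15$ and equals $1$ for
$|\xi|\ge\frac14$.

3. An operator has order $m$ if it is bounded from $H^\mu$ to $H^{\mu-m}$ for
every $\mu$.
\end{defi}

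By this definition, $1-T_1$ is smoothing, and
\begin{equation}\label{spec}
T_pS_{k-2}u\ \text{ has its spectrum in }\{|\xi|\le2^k\}\qquad(k\ge2).
\end{equation}
The next two theorems are standard; see~\cite{Metivier,BCD}
and~\cite[\S2]{ABZ}.

\begin{theo}[Symbolic calculus]\label{sc}
Let $p\in\Gamma^m_\nu$ and $p'\in\Gamma^{m'}_\nu$. The operators $T_p$,
$T_pT_{p'}-T_{pp'}$ and $T_p^*-T_{\bar p}$ have orders $m$, $m+m'-\nu$ and
$m-\nu$ respectively, uniformly for $p,p'$ in bounded sets.
\end{theo}

\begin{theo}[Products]\label{prod}
$(i)$ If $r>\frac d2$ and $|\sigma|\le r$, then
$\|fu\|_{H^\sigma}\le C\|f\|_{H^r}\|u\|_{H^\sigma}$. For smooth $F$, the map
$f\mapsto F(f)-F(0)$ is continuous on $H^r$ and bounded on bounded sets.

$(ii)$ If $r+\mu>0$, $\sigma\le r$ and $\sigma<r+\mu-\frac d2$, then
\[
\|(f-T_f)u\|_{H^\sigma}\le C\|f\|_{H^r}\|u\|_{H^\mu}.
\]
\end{theo}

\begin{lemm}[{\cite[Lemma 2.15]{ABZ}}]\label{conv}
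Let $V\in C^0([0,T],W^{1+\eps,\infty})$ with $0<\eps<1$, and let
$p(t,x,\xi)$ be homogeneous of degree $m$ in $\xi$. Then
\[
\|[\partial_t+T_V\cdot\nabla,T_p]u(t)\|_{L^2}\le C\|u(t)\|_{H^m},
\]
where $C$ depends only on the norm of $V$ and on bounds for $p$ and
$\partial_tp+V\cdot\nabla p$ in $\Gamma^m_0$ on $[0,T]$.
\end{lemm}

\section{Proof of Theorem \ref{main}}

Theorem~\ref{cauchy} provides a common time $T$ and solutions $U_n$ which are
bounded in $C^0([0,T],Z^s)$. We drop the index $n$ and regard every function
or operator built from $U_n(t)$ as a \emph{family} indexed by $(n,t)$. The
word ``bounded'' means uniformly in $(n,t)$. The constants implicit in $\les$
are independent of $n$, $t$, the interval $I$ and the frequency parameters
$k,k'$ below.

\begin{defi}
Let $I\subset[0,T]$ be a closed interval, possibly a single point. The
\emph{tail} over $I$ of a family $f$ bounded in $H^\sigma$ is
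\[
\omega_\sigma(f)=\limsup_{k\to\infty}\ \sup_{n\in\xN,\ t\in I}
\|Q_kf_n(t)\|_{H^\sigma}.
\]
We set $\Theta(I)=\omega_{s+\mez}(\eta)+\omega_s(\bv)$. A family $f$ is
\emph{controlled in $H^\sigma$} if it is bounded in $H^\sigma$ and
$\omega_\sigma(f)\les\Theta(I)$ for every $I$.
\end{defi}

The tail $\omega_\sigma$ is a seminorm, it is at most
$\sup\|f\|_{H^\sigma}$, and it vanishes on families bounded in $H^{\sigma'}$
for some $\sigma'>\sigma$. Moreover $\omega_{\sigma-1}(\nabla f)$ is
comparable to $\omega_\sigma(f)$. Our goal is to show that $\Theta([0,T])=0$.

\begin{lemm}\label{soft}
Let $A$ be a family of $m$-linear maps from
$H^{\sigma_1}\times\dots\times H^{\sigma_m}$ to $H^\mu$, of norm at most $C$.
Assume that $A$ is also bounded from $(H^r)^m$ to $H^{\mu'}$, for some $r$ and
some $\mu'>\mu$. If the families $f_j$ satisfy
$\|f_j\|_{H^{\sigma_j}}\le R$, then
\[
\omega_\mu\big(A(f_1,\dots,f_m)\big)
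\le CR^{m-1}\sum_{j=1}^m\omega_{\sigma_j}(f_j).
\]
\end{lemm}

\begin{proof}
For fixed $k$, the family $A(S_kf_1,\dots,S_kf_m)$ is bounded in $H^{\mu'}$,
so its tail in $H^\mu$ is zero. It differs from $A(f_1,\dots,f_m)$ by at most
$CR^{m-1}\sum_j\|Q_kf_j\|_{H^{\sigma_j}}$ in $H^\mu$. Take the supremum over
$(n,t)$ and let $k\to\infty$.
\end{proof}

Put $\zeta=\nabla\eta$, which is controlled in $H^{s-\mez}$. By
Lemma~\ref{soft} and Theorem~\ref{prod}\,$(i)$, bounded families satisfy
\begin{alignat}{2}
\omega_\sigma(fu)&\les\omega_r(f)+\omega_\sigma(u)
&\qquad&\text{if }r>\tfrac d2,\ |\sigma|\le r,\label{t1}\\
\omega_\sigma(F(\zeta)u)&\les\omega_\sigma(u)
&&\text{if $F$ is smooth and }|\sigma|<s-\tfrac12.\label{t2}
\end{alignat}
For \eqref{t2} we used the linear map $u\mapsto F(\zeta)u$, which is bounded
both on $H^\sigma$ and on $H^{s-\mez}$.

\begin{nota}
The indices $i,j,l$ run from $1$ to $d$, the indices $\alpha,\beta,\gamma$
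from $1$ to $d+1$, and $\partial_{d+1}=\partial_y$. Repeated indices are
summed. The vectors $\tau_i=(e_i,\zeta_i)$ are tangent to $\Sigma$, and
$N=(-\zeta,1)$ is normal to it. We introduce
\begin{equation}\label{unknowns}
K_{ij}=\partial_i\partial_j\eta,\qquad
W_{ij}=\tau_j\cdot\partial_i\bv,\qquad
Y_i=N\cdot\partial_i\bv .
\end{equation}
\end{nota}
Thus $W_{ij}=\partial_i\partial_j\psi-B\,\partial_i\partial_j\eta$. The
family $K$ is controlled in $H^{s-\tdm}$. The family $\nabla\bv$ is controlled
in $H^{s-1}$, and by \eqref{t2} so are $W$ and $Y$.

\subsection{The Dirichlet--Neumann operator and the bottom}
Let $h_0=h/4$, so that $\Omega_{2h_0}\subset\Omega$ on $[0,T]$. Following
\cite[\S3]{ABZ}, we parametrize $\Omega_{h_0}$ by $y=\rho(x,z)$, $-1<z<0$,
where
\[
\rho=(1+z)e^{\delta z\langle D_x\rangle}\eta
-z\big(e^{-(1+z)\delta\langle D_x\rangle}\eta-h_0\big)
\]
and $\delta>0$ is a constant so small that $\partial_z\rho\ge h_0/2$. The
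families $\nabla\rho$ and $\partial_z\rho-h_0$ are bounded in
$C^0([-1,0],H^{s-\mez})$. We write
\[
\wt u(x,z)=u(x,\rho(x,z)),\qquad
X^\sigma(J)=C^0_z(J,H^\sigma)\cap L^2_z(J,H^{\sigma+\mez}),\qquad
J_0=[-\tfrac12,0].
\]
The symbol $\lambda=\sqrt{(1+|\zeta|^2)|\xi|^2-(\zeta\cdot\xi)^2}$ is bounded
in $\Gamma^1_{1/2}$, because $H^{s-\mez}\subset W^{\mez,\infty}$.

\begin{prop}[{\cite[\S3.1, Propositions 3.13 and 3.16]{ABZ}}]\label{ell}
$(i)$ The variational solution $\theta$ of \eqref{var} with Dirichlet datum
$f\in H^\mez$ satisfies
\[
\|\nabla_{x,y}\theta\|_{L^2(\Omega)}
+\|\nabla_{x,z}\wt\theta\|_{X^{-\mez}([-1,0])}\les\|f\|_{H^\mez},
\qquad G(\eta)f=N\cdot\wt{\nabla_{x,y}\theta}\,\big|_{z=0}.
\]
$(ii)$ If $u$ is harmonic in $\Omega_{h_0}$, then
\[
\|\nabla_{x,z}\wt u\|_{X^{s-1}(J_0)}\les
\big\|\wt u|_{z=0}\big\|_{H^s}+\|\nabla_{x,z}\wt u\|_{X^{-\mez}([-1,0])}
\]
whenever the right-hand side is finite.

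\noindent$(iii)$ The operator $R(\eta)=G(\eta)-T_\lambda$ is bounded from
$H^\sigma$ to $H^{\sigma-\mez}$ for $\mez\le\sigma\le s-\mez$.
\end{prop}

The second derivatives of $\phi$ are harmonic, but need not satisfy the
boundary condition on $\Gamma$. The next lemma shows that this is harmless.

\begin{lemm}\label{traces}
The traces
\[
M_{\alpha\beta}=\wt{\partial_\alpha\partial_\beta\phi}\,\big|_{z=0}
\in H^{s-1},\qquad
\Phi_{\alpha\beta\gamma}
=\wt{\partial_\alpha\partial_\beta\partial_\gamma\phi}\,\big|_{z=0}
\in H^{s-2}
\]
exist and satisfy
\begin{equation}\label{chain}
\partial_i\bv=M\tau_i,\qquad
\partial_jM_{\alpha\beta}=\tau_j^\gamma\Phi_{\alpha\beta\gamma}.
\end{equation}
Moreover $M$ is controlled in $H^{s-1}$, and
$r_{\alpha\beta}:=N^\gamma\Phi_{\alpha\beta\gamma}-G(\eta)M_{\alpha\beta}$ is
bounded in $H^{s-1}$.
\end{lemm}

\begin{proof}
Let $p\in\xR^d$, and write $y$ for the index $d+1$. A symmetric trace-free
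matrix $(m_{\alpha\beta})$ is determined by the numbers
$c_{i\alpha}=m_{i\alpha}+p_im_{y\alpha}$, since
\[
(1+|p|^2)m_{yy}=p_ic_{iy}-c_{ii},\qquad
m_{iy}=c_{iy}-p_im_{yy},\qquad m_{ij}=c_{ij}-p_im_{jy}.
\]
Hence there is a linear map $\mathcal A(p)$, smooth in $p$, such that every
harmonic $u$ satisfies
\begin{equation}\label{hess}
\wt{\nabla^2_{x,y}u}=\mathcal A(\nabla\rho)\,\nabla\big(\wt{\nabla_{x,y}u}\big).
\end{equation}
By Theorem~\ref{prod}\,$(i)$, multiplication by a smooth function of
$\nabla_{x,z}\rho$ is bounded on $X^\sigma$ for $-\mez\le\sigma\le s-1$. In
particular $\nabla_{x,z}\wt u$ and $\wt{\nabla_{x,y}u}$ have comparable norms
in these spaces. As $s-2>-\mez$, Proposition~\ref{ell}\,$(ii)$ and
\eqref{hess} give
\begin{equation}\label{step}
\|\wt{\nabla_{x,y}u}\|_{X^{s-1}(J_0)}
+\|\wt{\nabla^2_{x,y}u}\|_{X^{s-2}(J_0)}
\les\big\|\wt u|_{z=0}\big\|_{H^s}
+\|\wt{\nabla_{x,y}u}\|_{X^{-\mez}([-1,0])}.
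\end{equation}

The region $-1\le z\le-\mez$ lies at a distance $\gtrsim1$ from
$\partial\Omega$. By interior estimates for harmonic functions, each
derivative of $\phi$ of positive order is bounded in $H^1$ of this region.
After the change of variables it is therefore bounded in
$X^{-\mez}([-1,-\mez])$. Thus, for derivatives of $\phi$, the last norm in
\eqref{step} has to be checked on $J_0$ only, where
$X^{s-2}\subset X^{-\mez}$.

We apply \eqref{step} three times. Taking $u=\phi$ and using
Proposition~\ref{ell}\,$(i)$, we bound $\wt{\nabla^2_{x,y}\phi}$ in
$X^{s-2}(J_0)$. We may then take $u=\partial_\alpha\phi$, whose trace
$\bv_\alpha$ is bounded in $H^s$. This bounds $\wt{\nabla^2_{x,y}\phi}$ in
$X^{s-1}(J_0)$ and $\wt{\nabla^3_{x,y}\phi}$ in $X^{s-2}(J_0)$, so $M$ and
$\Phi$ exist. Letting $z\to0$ in the chain rule gives \eqref{chain}. Likewise
\eqref{hess} gives $M=\mathcal A(\zeta)\nabla\bv$, which is controlled in
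$H^{s-1}$ by \eqref{t2}.

Finally, take $u=\partial_\alpha\partial_\beta\phi-\theta$, where $\theta$ is
the variational solution with datum $M_{\alpha\beta}\in H^{s-1}\subset
H^\mez$. The trace of $u$ is zero, and the last norm in \eqref{step} is
bounded by the previous step and Proposition~\ref{ell}\,$(i)$. Hence
$r_{\alpha\beta}=N\cdot\wt{\nabla_{x,y}u}|_{z=0}$ is bounded in $H^{s-1}$.
\end{proof}

\begin{prop}\label{key}
The family $\partial_jY_i-T_\lambda W_{ij}$ is controlled in $H^{s-\tdm}$.
\end{prop}

\begin{proof}
Fix $i,j$ and set $b^{\alpha\beta}=\tau_i^\alpha\tau_j^\beta$. By
\eqref{chain} we have $W_{ij}=b^{\alpha\beta}M_{\alpha\beta}$ and
$Y_i=N^\alpha\tau_i^\beta M_{\alpha\beta}$. Since $\Phi$ is symmetric,
\[
N^\alpha\tau_i^\beta\,\partial_jM_{\alpha\beta}
=b^{\alpha\beta}N^\gamma\Phi_{\alpha\beta\gamma}
=b^{\alpha\beta}\big(G(\eta)M_{\alpha\beta}+r_{\alpha\beta}\big).
\]
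These products make sense in $H^{s-2}$, because $|s-2|\le s-\mez$. Therefore
\begin{equation}\label{identity}
\begin{aligned}
\partial_jY_i-T_\lambda W_{ij}
={}&\partial_j(N^\alpha\tau_i^\beta)\,M_{\alpha\beta}
+b^{\alpha\beta}\big(R(\eta)M_{\alpha\beta}+r_{\alpha\beta}\big)\\
&-[T_\lambda,b^{\alpha\beta}]M_{\alpha\beta}.
\end{aligned}
\end{equation}
Each of $N^\alpha\tau_i^\beta$ and $b^{\alpha\beta}$ is either a constant or a
monomial of degree one or two in $\zeta$. In the latter case it is controlled
in $H^{s-\mez}$, by \eqref{t1}.

The first term on the right of \eqref{identity} is thus controlled in
$H^{s-\tdm}$, by \eqref{t1} with $r=s-1$.

For the second term, $R(\eta)$ is bounded from $H^{s-1}$ to $H^{s-\tdm}$ and
from $H^{s-\mez}$ to $H^{s-1}$. So Lemma~\ref{soft} gives
$\omega_{s-\tdm}(R(\eta)M)\les\omega_{s-1}(M)$. Also
$\omega_{s-\tdm}(r_{\alpha\beta})=0$, and the factor $b^{\alpha\beta}$ is
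handled by \eqref{t2}.

The third term vanishes when $b^{\alpha\beta}$ is constant. Otherwise,
consider the bilinear map
\[
(b,f)\mapsto[T_\lambda,b]f
=[T_\lambda,T_b]f+T_\lambda(b-T_b)f-(b-T_b)T_\lambda f .
\]
It is bounded from $H^{s-\mez}\times H^{s-1}$ to $H^{s-\tdm}$. Indeed
$[T_\lambda,T_b]$ has order $\mez$, and Theorem~\ref{prod}\,$(ii)$ applies to
the other two pieces with $(r,\mu,\sigma)=(s-\mez,s-1,s-\mez)$ and
$(s-\mez,s-2,s-\tdm)$. The map is also bounded from $H^s\times H^s$ to
$H^{s-1}$, as both $T_\lambda(bf)$ and $bT_\lambda f$ are. By
Lemma~\ref{soft}, the third term is controlled in $H^{s-\tdm}$.
\end{proof}

\subsection{The differentiated system and its symmetrization}
Set $D_t=\partial_t+V\cdot\nabla$ and $\cL=\partial_t+T_V\cdot\nabla$. By
\eqref{ww} and \eqref{BV}, $D_t\eta=B$. We also need the Euler equation on the
surface.

\begin{prop}[{\cite[Propositions 4.3 and 4.6]{ABZ}}]\label{euler}
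We have $D_tV=-a\zeta$ and $D_tB=a-g$, that is, $D_t\bv=aN-ge_{d+1}$. The
family $a-g$ is bounded in $H^{s-\mez}$, and $D_ta$ is bounded in $L^\infty$.
\end{prop}

\begin{prop}\label{system}
We have
\begin{equation}\label{sys}
\cL K=T_\lambda W+F_1,\qquad \cL W=-T_aK+F_2,
\end{equation}
where $F_1$ is controlled in $H^{s-\tdm}$ and $F_2$ is controlled in
$H^{s-1}$.
\end{prop}

\begin{proof}
We use $D_t\partial_i=\partial_iD_t-\partial_iV\cdot\nabla$. From
$D_t\eta=B$ we get $D_t\zeta_i=Y_i$. Since $\tau_j\cdot N=0$, we have
$\tau_j\cdot\partial_i(aN)=-aK_{ij}$. It follows that
\begin{equation}\label{exact}
\begin{aligned}
D_tK_{ij}&=\partial_jY_i-(\partial_jV_l)K_{il},\\
D_tW_{ij}&=-aK_{ij}+Y_j\,\partial_iB-(\partial_iV_l)W_{lj}.
\end{aligned}
\end{equation}
These computations take place in $H^{s-\frac52}$ and $H^{s-2}$ respectively.
The Leibniz rule is justified by Theorem~\ref{prod}\,$(i)$, as
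$\partial_t\zeta$ and $\partial_t\nabla\bv$ are bounded in $H^{s-\tdm}$ and
$H^{s-2}$.

By \eqref{t1} with $r=s-1$, the product $(\partial_jV_l)K_{il}$ is controlled
in $H^{s-\tdm}$, while $Y_j\partial_iB$ and $(\partial_iV_l)W_{lj}$ are
controlled in $H^{s-1}$. Proposition~\ref{key} allows us to replace
$\partial_jY_i$ by $T_\lambda W_{ij}$. It remains to replace $V$ by $T_V$ in
$D_t$, and $a$ by $T_a$. Fix $0<\eps<\min\{\mez,s-1-\frac d2\}$. By
Theorem~\ref{prod}\,$(ii)$ with $(r,\mu)=(s,s-\frac52)$, $(s,s-2)$ and
$(s-\mez,s-\tdm)$, and because $g-T_g$ is smoothing,
\[
\|(V-T_V)\cdot\nabla K\|_{H^{s-\tdm+\eps}}
+\|(V-T_V)\cdot\nabla W\|_{H^{s-1+\eps}}
+\|(a-T_a)K\|_{H^{s-1+\eps}}\les1 .
\]
These errors therefore have zero tail.
\end{proof}

\begin{prop}\label{energy}
The tails over $I=[t_0,t_1]$ satisfy
\[
\omega_{s-\tdm}(K)+\omega_{s-1}(W)\les\Theta(\{t_0\})+|I|^{\mez}\,\Theta(I).
\]
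\end{prop}

\begin{proof}
For $k'>k\ge2$, set $\Lambda=\langle D_x\rangle^{s-1}(S_{k'}-S_k)$,
$u=\Lambda K$, $w=\Lambda W$, and
\[
m_k=\sup_{n\in\xN,\ t\in I}\Big(\|Q_{k-2}(K,F_1)\|_{H^{s-\tdm}}
+\|Q_{k-2}(W,F_2)\|_{H^{s-1}}\Big).
\]
Then $\limsup_km_k\les\Theta(I)$, by Proposition~\ref{system}.

The symbol of $\Lambda$ is bounded in $\Gamma^{s-1}_1$ uniformly in $k,k'$.
By Theorem~\ref{sc}, the commutators of $\Lambda$ with $T_V\cdot\nabla$,
$T_\lambda$ and $T_a$ have orders $s-1$, $s-\mez$ and $s-\tdm$. By
\eqref{spec}, these commutators and $\Lambda$ itself are unchanged when
composed on the right with $Q_{k-2}$. Applying $\Lambda$ to \eqref{sys}, we
thus obtain on $I$
\begin{equation}\label{local}
\|u\|_{H^{-\mez}}+\|w\|_{L^2}+\|\cL u-T_\lambda w\|_{H^{-\mez}}
+\|\cL w+T_au\|_{L^2}\les m_k .
\end{equation}

Let $q=\sqrt{a/\lambda}$ and $E=\|T_qu\|_{L^2}^2+\|w\|_{L^2}^2$. Since
$a\ge c/2$ and $\lambda\ge|\xi|$, the symbols $q$ and $1/q$ are bounded in
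$\Gamma^{-1/2}_{1/2}$ and $\Gamma^{1/2}_{1/2}$. So $1-T_{1/q}T_q$ has order
$-\mez$, and
\[
\|u\|_{H^{-\mez}}\les\|T_qu\|_{L^2}+\|u\|_{H^{-1}}
\le\|T_qu\|_{L^2}+2^{-k/2}\|u\|_{H^{-\mez}}.
\]
For large $k$, $E$ is therefore comparable to
$\|u\|^2_{H^{-1/2}}+\|w\|^2_{L^2}$.

The families $D_ta$ and $D_t\zeta=Y$ are bounded in $L^\infty$. By the chain
rule along the flow of the Lipschitz field $V$, the symbol $D_tq$ is bounded
in $\Gamma_0^{-1/2}$. Lemma~\ref{conv} and \eqref{local} then give
\[
\|\cL T_qu-T_qT_\lambda w\|_{L^2}\les m_k .
\]
As $T_qu$ and $w$ have bounded spectrum, their equations show that they are
Lipschitz in time with values in $L^2$. The operator
$T_V\cdot\nabla+(T_V\cdot\nabla)^*$ has order $0$, so
\[
\mez\frac{dE}{dt}
=\RE\big(w,(T_\lambda^*T_q^*T_q-T_a)u\big)_{L^2}+O(m_k^2)=O(m_k^2).
\]
The last equality holds because $\lambda q^2=a$, so that
$T_\lambda^*T_q^*T_q-T_a$ has order $-\mez$. We integrate from $t_0$ to
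$t\in I$ and let $k'\to\infty$:
\[
\|Q_k(K,W)(t)\|^2_{H^{s-\tdm}\times H^{s-1}}
\les\|Q_k(K,W)(t_0)\|^2_{H^{s-\tdm}\times H^{s-1}}+|I|\,m_k^2 .
\]
Take the supremum over $(n,t)$ and let $k\to\infty$. Since $K$ and $W$ are
controlled, the first term on the right contributes at most
$C\,\Theta(\{t_0\})^2$.
\end{proof}

\subsection{Back to the original unknowns}

\begin{lemm}\label{back}
We have $\Theta(I)\les\omega_{s-\tdm}(K)+\omega_{s-1}(W)$. Moreover $\psi$ is
controlled in $H^{s+\mez}$.
\end{lemm}

\begin{proof}
Clearly $\omega_{s+\mez}(\eta)\les\omega_{s-\tdm}(K)$. By
Proposition~\ref{key}, $\partial_jY_i-T_\lambda W_{ij}$ is bounded in
$H^{s-\tdm}$, so its tail in $H^{s-2}$ is zero. With Lemma~\ref{soft} applied
to $T_\lambda$, this gives
\[
\omega_{s-1}(Y)\les\omega_{s-2}(\nabla Y)=\omega_{s-2}(T_\lambda W)
\les\omega_{s-1}(W).
\]
Solving \eqref{unknowns} for $\nabla\bv$, we find
\[
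\partial_iB=\frac{Y_i+\zeta_jW_{ij}}{1+|\zeta|^2},\qquad
\partial_iV_j=W_{ij}-\zeta_j\partial_iB .
\]
Hence $\omega_s(\bv)\les\omega_{s-1}(W)$, by \eqref{t2}. The assertion on
$\psi$ follows from $\nabla\psi=V+B\zeta$ and \eqref{t1} with
$r=\sigma=s-\mez$.
\end{proof}

\subsection{End of the proof}
By Proposition~\ref{energy} and Lemma~\ref{back}, there is a constant $C$ such
that
\[
\Theta(I)\le C\,\Theta(\{t_0\})+C|I|^\mez\,\Theta(I)
\qquad\text{for all }I=[t_0,t_1]\subset[0,T].
\]
The quantity $\Theta(I)$ is finite. So if $C|I|^\mez<1$ and
$\Theta(\{t_0\})=0$, then $\Theta(I)=0$, and in particular
$\Theta(\{t_1\})=0$. The initial data form a compact subset of $Z^s$, on which
$Q_k\to0$ uniformly. Thus $\Theta(\{0\})=0$, and finitely many steps give
$\Theta([0,T])=0$. Since $\psi$ is controlled, we conclude that
\[
\eps_k:=\sup_n\|Q_kU_n\|_{C^0([0,T],Z^s)}\longrightarrow0
\qquad\text{as }k\to\infty.
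\]
Finally, write $U_n-U_0=S_k(U_n-U_0)+Q_kU_n-Q_kU_0$. By \eqref{lip},
\[
\|U_n-U_0\|_{C^0([0,T],Z^s)}\les2^k\|U_n(0)-U_0(0)\|_{Z^{s-1}}+\eps_k .
\]
Letting $n\to\infty$ and then $k\to\infty$ proves Theorem~\ref{main}. \qed

\end{document}
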